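# Finiteness of the degrees of higher cluster tilting objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darpö and Iyama conjectured that a non-semisimple finite-dimensional algebra has $d$-cluster tilting modules for only finitely many $d$. We prove this, with an explicit bound, for every non-negatively graded algebra whose degree zero part has finite global dimension. The main step is to show that the graded Cartan determinant of an algebra of finite global dimension is constant for every $\mathbb Z$-grading. We also prove the analogue of the conjecture for all Hom-finite Krull–Schmidt algebraic triangulated categories with a Serre functor. Applications are given to Iwanaga–Gorenstein algebras, gendo-symmetric algebras and isolated singularities.

*2020 Mathematics Subject Classification:* 16G10; 16E10, 16E40, 16W50, 18G80.

*Keywords:* $d$-cluster tilting objects; graded Cartan determinant; Hochschild homology; rigid objects.

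## 1. Introduction

Higher cluster tilting objects are the basic objects of Iyama's higher Auslander–Reiten theory [I1, I2]. They have no self-extensions in degrees $1,\dots,d$, and yet every object has a resolution of length $d$ by them. These two requirements pull in opposite directions, and one expects that a given category can meet both only for small $d$.

Darpö and Iyama [DI] made this expectation precise.

**Conjecture.** *A non-semisimple finite-dimensional algebra $A$ admits $d$-cluster tilting modules for only finitely many $d$.*

The possible $d$ have been determined for self-injective Nakayama algebras [DI] and for blocks of finite groups [Kr]. Bin, Han and Hu [BHH] determined them for locally finite triangulated categories. Outside such classifications, the conjecture is known when $\operatorname{Ext}^i_A(DA,A)\neq0$ for some $i>0$, and when $A$ has a non-nilpotent Hochschild class of positive degree [CFKKY]. Tachikawa's first conjecture predicted that the first criterion covers every algebra which is not self-injective. That prediction fails for the endomorphism algebra attached to the recent example [OA].

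In this paper we use a different kind of obstruction, which does not require finding any non-zero extension. Our first main result covers all algebras with homogeneous relations, and all trivial extensions $B\ltimes X$ with $\operatorname{gldim}B<\infty$.

**Theorem A** (Theorem 4.2). *Let $A=A_0\oplus\dots\oplus A_L$ be a non-semisimple graded algebra with $n$ simple modules and $g=\operatorname{gldim}A_0<\infty$. If $A$ has a basic $d$-cluster tilting module with $r$ non-projective indecomposable summands, then*
$$r\left(\left\lfloor\frac{d+1}{g+1}\right\rfloor-L\right)\leq nL .$$
*In particular the conjecture holds for $A$. If $A_0$ is semisimple, then $d+1\leq(n+1)L$.*

The inequality comes from an exact formula, Theorem 4.1. The total degree by which the higher Auslander–Reiten translation raises the summands equals the total degree by which the Nakayama functor lowers the projectives. This formula rests on our second main result.

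**Theorem B** (Theorem 3.1). *Let $\Gamma$ be a $\mathbb Z$-graded finite-dimensional algebra of finite global dimension. Then its graded Cartan matrix satisfies $\det C_\Gamma(q)=\pm1$.*

A priori the determinant is $\pm q^a$. For positive gradings, Wilson [Wi] obtained $a=0$ by setting $q=0$. That argument is not available here, because the endomorphism algebra of a graded module can have elements of both positive and negative degree.

We read $a$ as the flow of a banded matrix across a cut, in the sense of Kitaev [Ki, Appendix C], and compute a trace on a torus in two ways. The resulting identity is a variant of Polishchuk's Lefschetz reciprocity [Po]; see also [BN]. The new points are to apply it to two overlapping truncations of the diagonal bimodule, and to lift it to Witt vectors. The lift makes the proof work in every characteristic.

The third main result needs no grading.

**Theorem C** (Theorem 5.2). *A non-zero Hom-finite Krull–Schmidt algebraic triangulated category with a Serre functor admits $d$-cluster tilting objects for only finitely many $d$.*

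The proof uses two familiar ideas: rigid objects have open orbits [Ga, DK], and connected groups therefore fix them [HS]. For self-injective algebras, Theorem C can also be obtained by combining these ideas with the twisted periodicity that follows from [EH, Du, GSS].

Finally, Section 6 deduces the conjecture for all Iwanaga–Gorenstein algebras and all gendo-symmetric algebras. We do not prove it in full generality. Any counterexample would have to violate Tachikawa's first conjecture, not be gendo-symmetric, and admit no grading as in Theorem A.

## 2. Preliminaries

Throughout, $k$ is an algebraically closed field and $D=\operatorname{Hom}_k(-,k)$. Algebras and modules are finite-dimensional, except for the covering used in Section 3 and the local rings in Corollary 6.3.

### 2.1. $d$-cluster tilting

Let $d\geq1$. An object $M$ of a module category or a triangulated category is *$d$-cluster tilting* if
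$$\operatorname{add}M=\{X\mid \operatorname{Ext}^i(M,X)=0,\ 1\leq i\leq d\}=\{X\mid \operatorname{Ext}^i(X,M)=0,\ 1\leq i\leq d\}.$$
This is the convention of [BHH]; in [DI] such an object is called $(d+1)$-cluster tilting. An object $X$ is *rigid* if $\operatorname{Ext}^1(X,X)=0$. We use the following facts.

* **(F1)** Let $M$ be a basic $d$-cluster tilting $A$-module. Then $\operatorname{gldim}\operatorname{End}_A(M)\leq d+2$ [I2, Theorem 0.2]. Moreover, $\tau_{d+1}=\tau\Omega^d$ is a bijection from the non-projective to the non-injective indecomposable summands of $M$ [I1, Theorem 2.3].
* **(F2)** Let $T$ be a basic $d$-cluster tilting object in a Hom-finite Krull–Schmidt triangulated category $\mathcal T$ with Serre functor $\nu$. Then $\mathcal T=\operatorname{add}T*\operatorname{add}T[1]*\dots*\operatorname{add}T[d]$, and $\tau_{d+1}=\nu[-d-1]$ permutes the indecomposable summands of $T$ [IY, Section 3].

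### 2.2. Graded algebras and modules

For a graded module $X$, put $X\langle s\rangle_j=X_{j-s}$, and let $b(X)$ be the lowest degree in which $X$ is non-zero. A grading on an indecomposable module is unique up to isomorphism and shift [GG]. The next lemma is well known.

**Lemma 2.1.** *Every indecomposable rigid module $X$ over a $\mathbb Z$-graded algebra $A$ is gradable.*

*Proof.* The grading gives an action of $\mathbb G_m$ on the variety of $A$-module structures on the vector space $X$, commuting with $GL(X)$. The orbit of $X$ is open by Voigt's lemma [Ga]. The connected group $\mathbb G_m$ preserves each irreducible component, and hence preserves this orbit.

So the stabilizer of $X$ in $\mathbb G_m\times GL(X)$ maps onto $\mathbb G_m$, and so does a maximal torus of the stabilizer. It therefore contains a one-parameter subgroup $t\mapsto(t^m,\lambda(t))$ with $m\ne0$. The weight spaces of $\lambda$ grade the module $X$ by $\frac1m\mathbb Z$. Each coset of $\mathbb Z$ gives a direct summand, so only one coset occurs. ∎

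Let $\Gamma$ be a $\mathbb Z$-graded algebra. Choose orthogonal primitive idempotents $e_1,\dots,e_n$ of degree zero, one for each indecomposable projective module. The *graded Cartan matrix* is
$$C_\Gamma(q)_{ij}=\sum_s\dim(e_i\Gamma_se_j)\,q^s .$$
Its determinant is independent of the choices. If $\operatorname{gldim}\Gamma<\infty$, graded projective resolutions of the simple modules invert $C_\Gamma(q)$ over $\mathbb Z[q^{\pm1}]$. Hence $\det C_\Gamma(q)=\pm q^a$ for some $a\in\mathbb Z$.

### 2.3. Lifted traces

We treat all characteristics at once with the following conventions.

* If $\operatorname{char}k=0$, put $\mathcal O=k$, $N=1$ and $[\lambda]=\lambda$, and let $\equiv$ mean equality.
* If $\operatorname{char}k=p>0$, let $\mathcal O$ be the ring of Witt vectors of $k$, let $[\lambda]$ be the Teichmüller lift, and let $N$ be any power of $p$. Then $\equiv$ means congruence modulo $pN$.

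We write $\chi$ for Euler characteristic and $\operatorname{str}$ for supertrace. For a degree zero endomorphism $\Theta$ of finite rank of a graded vector space $E$, put
$$\operatorname{Tr}_N(\Theta)=\sum_{\lambda\in k^\times}\chi(E_\lambda)[\lambda]^N\in\mathcal O,$$
where $E_\lambda$ is the generalized eigenspace. This is additive on exact sequences, so for a chain map it can be computed on homology. Also $\operatorname{Tr}_N(\mu\sigma)=\operatorname{Tr}_N(\sigma\mu)$. We need a classical congruence.

**Lemma 2.2.** *If $\widetilde\Theta$ is a degree zero endomorphism of a finite free graded $\mathcal O$-module with reduction $\Theta$, then $\operatorname{str}(\widetilde\Theta^N)\equiv\operatorname{Tr}_N(\Theta)$.*

*Proof.* We may assume that $\operatorname{char}k=p$ and work in a single degree. Expand $\operatorname{tr}(\widetilde\Theta+pB)^N$ into words, and group the words into cyclic orbits. A word which involves $pB$ and has stabilizer of order $p^j$ contains at least $p^j$ letters $pB$. Its orbit contributes a multiple of $Np^{p^j-j}$, hence of $pN$.

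Thus the trace modulo $pN$ is independent of the lift. Now triangularize $\Theta$ and choose a triangular lift with Teichmüller diagonal. ∎

## 3. The graded Cartan determinant

**Theorem 3.1.** *If $\Gamma$ is $\mathbb Z$-graded and $\operatorname{gldim}\Gamma<\infty$, then $\det C_\Gamma(q)=\pm1$.*

The proof occupies this section. We may assume that $\Gamma$ is basic. Fix $N$ as in §2.3.

### 3.1. The covering and transfer maps

**The covering.** Let $\Lambda$ be the algebra without unit with idempotents $e_x$, for $x=(i,s)\in\{1,\dots,n\}\times\mathbb Z$, and with
$$e_{(i,s)}\Lambda e_{(j,t)}=e_i\Gamma_{t-s}e_j .$$
We call $|x|=s$ the *position* of $x$. We have $\Lambda=S\oplus J$, where $S=\bigoplus ke_x$ and $J$ is a nilpotent ideal. Let $C$ be the banded matrix with entries $C_{xy}=\dim e_x\Lambda e_y$.

In the rest of this section, "degree" means homological degree, and the Koszul sign rule is in force. An unadorned tensor product of spaces is taken over $S$. For complexes of $\Lambda$-bimodules we write
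$$EE'=E\otimes_\Lambda E',\qquad E^N=E\cdots E,\qquad E_\natural=E/[\Lambda,E].$$

The minimal graded projective bimodule resolution of $\Gamma$ is finite [Ha]. It lifts to a bounded projective bimodule resolution
$$\varepsilon:P=\Lambda\otimes U\otimes\Lambda\longrightarrow\Lambda,\qquad U=\bigoplus_{j\ge0}U_j,\quad U_0=S,$$
with all $e_xU$ and $Ue_x$ finite-dimensional. Since $P\otimes_\Lambda S$ resolves $S$, the matrix $(\chi(e_xUe_y))$ is the banded inverse $C^{-1}$.

Give $e_xUe_y$ the position $(|x|+|y|)/2$. Choose $c_0\geq1$ such that $e_x\Lambda e_y=e_xUe_y=0$ whenever $|x|$ and $|y|$ differ by more than $c_0$. Then we have the following locality property:
$$\text{every factor }U\text{ occurring in }e_xP^l\text{ has position within }2lc_0\text{ of }|x|.\tag{3.1}$$

**Transfer maps.** Let $G=\Lambda\otimes W\otimes\Lambda$ be a subcomplex of $P$, with $W\subseteq U$. Let $E$ be a complex of bimodules and $\psi:EG\to GE$ a bimodule map.

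For $z\in e_xEe_x$, the map $\gamma\mapsto\psi(z\otimes\gamma)$ from $e_xG$ to $e_xGE$ is right $\Lambda$-linear. Since $e_xG$ is a bounded complex of finitely generated projective right modules, this map has a Hattori–Stallings supertrace $t_\psi(z)\in E_\natural$.

Explicitly, let $(\gamma_\alpha)$ be a homogeneous basis of $e_x\Lambda\otimes W$ compatible with the idempotents, and write $\psi(z\otimes\gamma_\alpha)=\sum_\beta\gamma_\beta\otimes z_{\beta\alpha}$. Then
$$t_\psi(z)=\sum_\alpha(-1)^{\deg\gamma_\alpha(1+\deg z_{\alpha\alpha})}z_{\alpha\alpha}.$$
Supertraces vanish on graded commutators. Hence $t_\psi$ is a well-defined map $E_\natural\to E_\natural$, and $\psi\mapsto t_\psi$ takes chain maps to chain maps and homotopies to homotopies.

We write $\psi^{(N)}:E^NG\to GE^N$ for the map which moves $G$ across the $N$ factors from right to left.

**Two interchange maps.** There is a bimodule chain map $\Delta_1:P\to PP$ with $(\varepsilon\otimes1)\Delta_1=1$ and
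$$\Delta_1(u)\in 1_x\otimes u+PP_{<j}\qquad(u\in e_xU_j),\tag{3.2}$$
where $1_x$ is the generator of $P_0$ at $x$. We construct it by induction on $j$. The element $\Delta_1(\partial u)-1_x\otimes\partial u$ is a cycle in the acyclic complex $\ker(PP_{<j}\to P_{<j})$. We add to $1_x\otimes u$ a chain of that complex which bounds it.

Symmetrically, there is a chain map $\Delta_2:P\to PP$ with $(1\otimes\varepsilon)\Delta_2=1$ and $\Delta_2(u)\in u\otimes1_y+P_{<j}P$ for $u\in U_je_y$. Put
$$\varphi_1=\Delta_1(1\otimes\varepsilon),\qquad\varphi_2=\Delta_2(\varepsilon\otimes1).$$
Both are endomorphisms of the projective resolution $PP$ lifting the identity of $\Lambda$. So $\varphi_1-\varphi_2=[\partial,h]$ for some bimodule homotopy $h$.

**Lemma 3.2.**

1. *For $G=P$, the transfer of $\varphi_1^{(N)}$ is the identity of $(P^N)_\natural$.*
2. *Suppose $\Delta_2(G)\subseteq GP$, and put $w_{xy}=\chi(e_xWe_y)$. The transfer $t$ of $\varphi_2^{(N)}:P^NG\to GP^N$ vanishes in positive degrees. If $z\in e_xP^Ne_x$ has degree zero and $\varepsilon^{\otimes N}(z)\in\lambda e_x+J$, then*
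$$\varepsilon^{\otimes N}(tz)=\lambda\sum_y(Cw)_{xy}e_y\quad\text{in }\Lambda_\natural .$$
3. *For every $l\geq1$, the augmentation $(P^l)_\natural\to S$ is a quasi-isomorphism.*

*Proof.* (1) We have $\varphi_1^{(N)}(z\otimes\gamma)=(\Delta_1\otimes1)(z)\,\varepsilon(\gamma)$. As a function of $\gamma$, this factors through $\varepsilon:e_xP\to e_x\Lambda$. By cyclicity its trace is $((\varepsilon\otimes1)\Delta_1\otimes1)(z)=z$.

(2) The element $\varphi_2^{(N)}(z\otimes\gamma)$ depends on $z$ only through $\varepsilon^{\otimes N}(z)$. Its image under $1\otimes\varepsilon^{\otimes N}$ is $\varepsilon^{\otimes N}(z)\gamma$. So we must take the supertrace of left multiplication by $\varepsilon^{\otimes N}(z)$ on $(e_x\Lambda\otimes W)\otimes\Lambda$. This map has a scalar matrix, and the part coming from $J$ is nilpotent. The formula follows.

(3) Since $P^l$ is homotopy equivalent to $P$, we may take $l=N$. For $G=P$, the transfers in (1) and (2) are homotopic. So the homology vanishes in positive degrees, and $J$ maps to zero in $H_0=\Lambda_\natural$. ∎

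Part (3) is the covering version of theorems of Lenzing [Le] and Keller [Ke].

### 3.2. Two overlapping half-lines

Put $c=5c_0$, and let $m$ be an integer which is large compared with $N$, $c$ and the length of $P$. Define $V,W\subseteq U$ by
$$V_j=\text{the part of }U_j\text{ of position}\leq m-cj,\qquad W_j=\text{the part of }U_j\text{ of position}\geq cj .$$
Set
$$F=\Lambda\otimes V\otimes\Lambda,\qquad G=\Lambda\otimes W\otimes\Lambda,\qquad w_{xy}=\chi(e_xWe_y).$$

By (3.1), the maps $\partial$, $\Delta_1$ and $\Delta_2$ change the position of a generator by at most $c$. Hence $F$ and $G$ are subcomplexes of $P$. By (3.2) and its mirror image, $\Delta_1(F)\subseteq PF$ and $\Delta_2(G)\subseteq GP$. Note that $FG$ and $GF$ are finite-dimensional, and that $G$ does not depend on $m$.

**Lemma 3.3.** *There is a bimodule chain map $\varphi:PP\to PP$ with the following properties.*

1. *$\varphi(FP)\subseteq PF$, and $\varphi$ is homotopic to $\varphi_1$ as a map $FP\to PF$.*
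2. *$\varphi(PG)\subseteq GP$, and $\varphi$ is homotopic to $\varphi_2$ as a map $PG\to GP$.*
3. *$\varphi=\varphi_1$ on $e_xPP$ whenever $|x|\geq m/2+c$.*

*In particular, $\varphi(FG)\subseteq PF\cap GP=GF$.*

*Proof.* Let $\pi$ be the projection of the graded bimodule $PP$ onto the summand in which the first factor $U$ has position at least $m/2$. Put
$$\varphi=\varphi_2+[\partial,h\pi]=\varphi_1-[\partial,h(1-\pi)].$$
The map $h(1-\pi)$ vanishes on $e_xPP$ for $|x|\geq m/2+c$, which gives (3). For all other $x$ we have $e_xPP=e_xPF$. So $h(1-\pi)$ has image in $PF$, which gives (1). In the same way $h\pi$ has image in $GP$, which gives (2). ∎

We now consider two chain maps of finite rank:
$$\Theta_1=t_{\varphi^{(N)}}\ \text{ on }(F^N)_\natural,\qquad\Theta_2=\rho\,\varphi^{\otimes N}\ \text{ on }((FG)^N)_\natural .$$
Here $\varphi^{(N)}$ is regarded as a map $F^NG\to GF^N$, and $\rho$ is the cyclic rotation which moves the last factor to the front.

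For a product $E$ of copies of $F$, $G$ and $P$, let $\overline H(E)$ be the kernel of the augmentation $H_*(E_\natural)\to S$. Put $\theta_x=1$ if $|x|\geq0$, and $\theta_x=0$ otherwise.

**Lemma 3.4.** *The space $\overline H(G^N)$ is finite-dimensional, and*
$$\operatorname{Tr}_N(\Theta_2)-\operatorname{Tr}_N(\Theta_1)\equiv\chi\big(\overline H(G^N)\big)-\sum_x\Big(\big((Cw)^N\big)_{xx}-\theta_x\Big).$$

*Proof.* We first treat $\Theta_2$. Since $m$ is large, (3.1) gives an exact sequence
$$0\to((FG)^N)_\natural\to((FP)^N)_\natural\oplus((PG)^N)_\natural\to(P^{2N})_\natural\to0,$$
on which $\rho\varphi^{\otimes N}$ acts. The maps
$$\alpha=(1\otimes\varepsilon)^{\otimes N}:(FP)^N\to F^N,\qquad\beta=(\varepsilon\otimes1)^{\otimes N}:(PG)^N\to G^N$$
are homotopy equivalences. By Lemma 3.2(3), the homology of the first term embeds into that of the second, and
$$\overline H((FG)^N)\cong\overline H(F^N)\oplus\overline H(G^N).$$
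In particular both summands are finite-dimensional.

On the cyclic quotients we have $\alpha\rho\varphi_1^{\otimes N}=\rho\alpha$ and $\beta\rho\varphi_2^{\otimes N}=\beta$, and $\rho^N=1$ on $(F^N)_\natural$. By Lemma 3.3(1) and (2), it follows that $\Theta_2^N$ is the identity on homology. The image of $H_0(((FG)^N)_\natural)$ in $S$ is spanned by the $e_x$ with $0\leq|x|\leq m$. Therefore
$$\operatorname{Tr}_N(\Theta_2)=\chi(\overline H(F^N))+\chi(\overline H(G^N))+\sum_{|x|\leq m}\theta_x.\tag{3.3}$$

We next treat $\Theta_1$. Let $z\in(F^N)_\natural$ represent a class in $\overline H(F^N)$. By Lemma 3.2(3), $z=\partial y$ for some $y\in(P^N)_\natural$. Deleting the components of $y$ which lie in $(F^N)_\natural$ does not change the class of $z$.

After this deletion, (3.1) shows that $z$ is a sum of elements of spaces $e_xF^Ne_x$ in which $m-|x|$ is bounded independently of $m$. For such $x$ we have $e_xG=e_xP$, and $\varphi^{(N)}=\varphi_1^{(N)}$ on $e_xP^{N+1}$ by Lemma 3.3(3). So $\Theta_1z=z$ by Lemma 3.2(1).

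The quotient $H_*((F^N)_\natural)/\overline H(F^N)$ is the span in $S$ of the $e_x$ with $|x|\leq m$. The map $\Theta_1$ is the restriction of the transfer of $\varphi^{(N)}:P^NG\to GP^N$. By Lemmas 3.3(2) and 3.2(2), it acts on this quotient by the integer matrix $Cw$.

The matrix $Cw$ is banded. Its row $x$ is zero for $|x|\ll0$, and is the corresponding row of the identity for $|x|\gg0$. Lemma 2.2 now gives
$$\operatorname{Tr}_N(\Theta_1)\equiv\chi(\overline H(F^N))+\sum_{|x|\leq m}\big((Cw)^N\big)_{xx}.$$
Subtracting this from (3.3) proves the lemma. ∎

### 3.3. A trace identity on the torus

**Lemma 3.5.** $\operatorname{Tr}_N(\Theta_1)\equiv\operatorname{Tr}_N(\Theta_2)$.

*Proof.* The differentials play no role in this proof. Put $X=V\otimes\Lambda$ and $Y=\Lambda\otimes W$, so that $GF=Y\otimes\Lambda\otimes X$. Choose homogeneous bases of $X$, $\Lambda$ and $Y$ compatible with the idempotents. A tensor product over $S$ is then spanned by part of the basis of the corresponding tensor product over $k$. Define
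$$\Phi:X\otimes_k\Lambda\otimes_kY\to Y\otimes_k\Lambda\otimes_kX,\qquad (v\otimes b)\otimes\lambda\otimes(a\otimes u)\mapsto\varphi(v\otimes b\lambda a\otimes u).$$
This map has finitely many non-zero matrix entries. Let $X'$, $\Lambda'$ and $Y'$ be spanned by the finitely many basis vectors with positions in a large interval around $[0,m]$. We choose the interval to contain everything occurring in $\Phi$, $GF$ and $((GF)^N)_\natural$.

Place a copy of $\Phi$ at each vertex $(i,j)\in(\mathbb Z/N)^2$, and join

* its $X$-output to the $X$-input at $(i+1,j)$,
* its $Y$-output to the $Y$-input at $(i,j+1)$,
* its $\Lambda$-output to the $\Lambda$-input at $(i+1,j+1)$.

Let $Z(\Phi)$ be the contraction of this closed tensor network. That is, $Z(\Phi)$ is the supertrace of $\Phi^{\otimes N^2}$ followed by the indicated permutation of factors. The edges can be contracted in any order, and we use two orders.

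*By rows.* Fix $i$ and contract the $Y$-edges among the vertices $(i,j)$. This gives an endomorphism $R_1$ of $(X'\otimes_k\Lambda')^{\otimes_kN}$, and $Z(\Phi)=\operatorname{str}R_1^N$. Define
$$\mu_1\big((\xi_N\otimes\lambda_N)\otimes\dots\otimes(\xi_1\otimes\lambda_1)\big)=\xi_N\lambda_N\otimes\dots\otimes\xi_1\lambda_1\in(F^N)_\natural .$$
The map $R_1$ depends only on the products $\xi_j\lambda_j$. It vanishes unless their idempotents match cyclically, because the $Y$-edges force this. Hence $R_1=\sigma_1\mu_1$.

The map $\sigma_1$ moves $G$ across the $N$ factors and takes the supertrace over $Y$, but keeps the $\Lambda$-output of each application of $\varphi$ as a separate factor. In $(F^N)_\natural$, the $j$-th such output multiplies the $(j+1)$-st $X$-output on the right, with $j$ read modulo $N$. This multiplication is exactly $\mu_1$. Thus $\mu_1\sigma_1=\Theta_1$.

*By diagonals.* Group the vertices into layers according to $i+j$, and number each layer by $i$. A $\Lambda$-edge skips a layer, so we subdivide it by an identity map on that layer. The edges leaving a layer then carry its outputs $\eta_i\otimes\lambda_i\otimes\xi_i\in GF$, together with the $\Lambda$-outputs $\lambda_i'$ of the previous layer.

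Thus $Z(\Phi)=\operatorname{str}R_2^N$, where $R_2$ is the endomorphism of $(GF\otimes_k\Lambda')^{\otimes_kN}$ given, with the Koszul sign, by
$$\bigotimes_i(\eta_i\otimes\lambda_i\otimes\xi_i)\otimes\lambda_i'\ \longmapsto\ \pm\bigotimes_i\Phi(\xi_{i-1}\otimes\lambda'_{i-1}\otimes\eta_i)\otimes\lambda_i .$$
Let $\mu_2$ send the left-hand side to $\bigotimes_i(\eta_i\otimes\lambda_i\otimes\xi_i\lambda_i')\in((GF)^N)_\natural$. The formula shows that $R_2=\sigma_2\mu_2$ for a map $\sigma_2$ with $\mu_2\sigma_2=\varphi^{\otimes N}\rho$. The latter map is conjugate to $\Theta_2$.

We conclude that $\operatorname{Tr}_N(R_l)=\operatorname{Tr}_N(\Theta_l)$ for $l=1,2$. Now lift the entries of $\Phi$ to $\mathcal O$, lifting zero entries to zero. The same contractions give lifts $\widetilde R_l$ of $R_l$, and
$$\operatorname{str}\widetilde R_1^N=Z(\widetilde\Phi)=\operatorname{str}\widetilde R_2^N .$$
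This uses only the tensor $\widetilde\Phi$, and requires no lift of the algebra $\Lambda$. Lemma 2.2 finishes the proof. ∎

### 3.4. Proof of Theorem 3.1

Lemmas 3.4 and 3.5 give
$$\chi(\overline H(G^N))\equiv\sum_x\Big(\big((Cw)^N\big)_{xx}-\theta_x\Big).$$
The same argument applies to $\Lambda^{\mathrm{op}}$, with the same positions and the same $P$ and $G$. The left-hand side is unchanged, since reversing the order of the factors identifies the two complexes $(G^N)_\natural$. The matrices $C$ and $w$ are transposed. Comparing the two congruences, we get
$$\operatorname{tr}\big((Cw)^N-(wC)^N\big)\equiv0.\tag{3.4}$$

The left-hand side of (3.4) is $\operatorname{tr}(Cw'-w'C)$, where $w'=w(Cw)^{N-1}$. Let $\theta$ be the diagonal matrix $(\theta_x)$, and call a matrix *finite* if it has finitely many non-zero entries. Modulo finite matrices, $\theta$ is a central idempotent in the ring of banded matrices, and $w=\theta C^{-1}$. Hence $w'-\theta C^{-1}$ is finite.

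A commutator of $C$ with a finite matrix has trace zero. So the left-hand side of (3.4) equals
$$\operatorname{tr}(C\theta C^{-1}-\theta)=\sum_{x,y}C_{xy}(C^{-1})_{yx}(\theta_y-\theta_x).$$
For fixed $i$, $j$ and $s$, the sum of $\theta_y-\theta_x$ over all pairs $x=(i,t)$, $y=(j,t+s)$ is $s$. The displayed integer is therefore the constant term of
$$\operatorname{tr}\big(qC_\Gamma'(q)\,C_\Gamma(q)^{-1}\big)=q\,\frac{(\det C_\Gamma(q))'}{\det C_\Gamma(q)}=a,$$
where $\det C_\Gamma(q)=\pm q^a$.

Thus $a\equiv0$. In characteristic zero this says that $a=0$. In characteristic $p$ it says that $pN$ divides $a$ for every power $N$ of $p$, so again $a=0$. ∎

## 4. $d$-cluster tilting modules over graded algebras

Let $\nu=D\operatorname{Hom}_A(-,A)$ be the graded Nakayama functor. If $P_\bullet\to X$ is a minimal graded projective resolution, then
$$\tau_{d+1}X=\ker(\nu P_{d+1}\to\nu P_d)$$
is a graded module. The differences in the next theorem do not depend on the chosen gradings of the summands.

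**Theorem 4.1.** *Let $A$ be a $\mathbb Z$-graded algebra and $M$ a basic $d$-cluster tilting module. Then*
$$\sum_X\big(b(\tau_{d+1}X)-b(X)\big)=\sum_Q\big(b(Q)-b(\nu Q)\big),$$
*where $X$ runs over the non-projective indecomposable summands of $M$, and $Q$ over the indecomposable projective modules.*

*Proof.* By Lemma 2.1, we can grade the indecomposable summands $M_i$ of $M$. Let $H_{ij}(q)$ be the Hilbert series of $\operatorname{Hom}_A(M_i,M_j)$. Up to transposition, $H$ is the graded Cartan matrix of $\operatorname{End}_A(M)$. By (F1) and Theorem 3.1, $\det H=\pm1$.

By (F1), there are a permutation $\pi$ and integers $s_j$ such that
$$M_{\pi(j)}\langle s_j\rangle\cong\begin{cases}\nu M_j,&M_j\text{ projective},\\ \tau_{d+1}M_j,&\text{otherwise}.\end{cases}$$
If $M_j$ is projective, then $D\operatorname{Hom}(M_j,M)\cong\operatorname{Hom}(M,\nu M_j)$. Otherwise, apply $D\operatorname{Hom}(-,M)$ to a minimal graded projective resolution of $M_j$. Since $\operatorname{Ext}^i(M_j,M)=0$ for $1\le i\le d$, we obtain an exact sequence of graded modules
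$$0\to\operatorname{Hom}(M,\tau_{d+1}M_j)\to\operatorname{Hom}(M,\nu P_{d+1})\to\dots\to\operatorname{Hom}(M,\nu P_0)\to D\operatorname{Hom}(M_j,M)\to0 .$$

Taking Hilbert series gives $H(q^{-1})^{\mathsf T}=H(q)B(q)$ for a matrix $B$ with the following columns. We write $\mathbf e_l$ for the standard basis vectors.

* If $M_j$ is projective, column $j$ is $q^{s_j}\mathbf e_{\pi(j)}$.
* Otherwise, column $j$ is $(-1)^dq^{s_j}\mathbf e_{\pi(j)}$ plus a combination of the $\mathbf e_l$ with $M_l$ injective.

The columns of the first kind can be used to remove these combinations. Hence $\det B=\pm q^{\sum s_j}$. Since $\det H$ is constant, $\sum_js_j=0$, and therefore
$$\sum_jb\big(M_{\pi(j)}\langle s_j\rangle\big)=\sum_jb(M_j).$$
This is the asserted equality. ∎

**Theorem 4.2.** *Let $A=A_0\oplus\dots\oplus A_L$ be a non-semisimple graded algebra with $n$ simple modules and $g=\operatorname{gldim}A_0<\infty$. If a basic $d$-cluster tilting module has $r$ non-projective indecomposable summands, then $r\geq1$ and*
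$$r\left(\left\lfloor\frac{d+1}{g+1}\right\rfloor-L\right)\leq nL .$$
*In particular, $d+1<(g+1)\big((n+1)L+1\big)$.*

*Proof.* If the $d$-cluster tilting module were projective, then every module would lie in its additive closure, and $A$ would be semisimple. So $r\geq1$.

Every non-zero graded projective module $Q$ satisfies $b(\nu Q)\geq b(Q)-L$. So the right-hand side in Theorem 4.1 is at most $nL$.

Let $P_\bullet\to X$ be a minimal graded projective resolution. Its part in degree $b(X)$ is a minimal projective resolution over $A_0$, which has length at most $g$. Hence $b(\Omega^{g+1}X)\geq b(X)+1$, with the convention $b(0)=\infty$. Iterating gives $b(P_i)\geq b(X)+\lfloor i/(g+1)\rfloor$. Since $\tau_{d+1}X\subseteq\nu P_{d+1}$, we get
$$b(\tau_{d+1}X)-b(X)\geq\left\lfloor\frac{d+1}{g+1}\right\rfloor-L .$$
Now apply Theorem 4.1. ∎

**Example 4.3.** Let $A$ be the self-injective Nakayama algebra with $n\geq2$ simple modules and radical square zero, graded by path length. The direct sum of $A$ and one simple module is $(n-1)$-cluster tilting. Here $d+1=n$, while Theorem 4.2 gives $d+1\leq n+1$.

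**Example 4.4.** The self-injective Nakayama algebra with $14$ simple modules and Loewy length $5$ has a $22$-cluster tilting module [BHH, Section 5]. The right-hand side in Theorem 4.1 is $14\cdot4=56$. The functor $\tau_{23}=\nu\Omega^{24}$ raises degrees by $12\cdot5-4=56$. So every basic $22$-cluster tilting module has exactly one non-projective summand.

## 5. $d$-cluster tilting objects in triangulated categories

In this section, $\mathcal T$ is a non-zero Hom-finite Krull–Schmidt triangulated $k$-category with a Serre functor $\nu$. We assume that $\mathcal T$ is *algebraic*, that is, it has a $k$-linear dg enhancement. This holds for stable categories of $k$-linear Frobenius categories. For minimal $A_\infty$-models and twisted complexes we refer to [Se, Chapter I].

**Proposition 5.1.** *If $\mathcal T$ has a $d$-cluster tilting object $T$, then there is an integer $e\geq1$ such that $\tau_{d+1}^eX\cong X$ for every rigid object $X$.*

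*Proof.* Let $\mathcal B$ be a minimal $A_\infty$-model of the full dg subcategory on the indecomposable summands of $T$. Its morphism spaces are finite-dimensional in each degree. By (F2), every object of $\mathcal T$ is isomorphic to a twisted complex
$$X_\delta=\Big(\bigoplus_{i=0}^dT_i[i],\ \delta\Big),\qquad T_i\in\operatorname{add}T .$$
Here $\delta$ has components $\delta_{ij}\in\operatorname{Hom}(T_j,T_i[1+i-j])$ for $i<j$, and satisfies $\sum_lm_l(\delta,\dots,\delta)=0$. For fixed $T_0,\dots,T_d$, these $\delta$ form an affine variety $Z$, possibly reducible.

We first show that the isomorphism class of a rigid $X_\delta$ is open in $Z$. The complexes computing $\operatorname{Hom}^*(X_\delta,X_{\delta'})$ have a fixed underlying graded space, and their differentials $\partial^i$ are polynomial in $\delta'$. The sum $\operatorname{rk}\partial^0+\operatorname{rk}\partial^1$ is at most the dimension of the degree one term. Equality holds at $\delta'=\delta$ by rigidity. By semicontinuity, both ranks are constant near $\delta$.

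So the degree zero cocycles form a vector bundle near $\delta$, and the identity extends to a regular family of morphisms $X_\delta\to X_{\delta'}$. In the same way it extends to a family $X_{\delta'}\to X_\delta$. The composite is invertible in $\operatorname{End}(X_\delta)$ for $\delta'$ near $\delta$, so $X_\delta$ is a direct summand of $X_{\delta'}$. Semicontinuity also gives $\dim\operatorname{End}X_{\delta'}\leq\dim\operatorname{End}X_\delta$ near $\delta$. Hence $X_{\delta'}\cong X_\delta$.

We next construct one algebraic group acting on all the varieties $Z$. The Serre functor is induced by a dg bimodule, namely the $k$-dual of the diagonal bimodule. By (F2), some power $\sigma$ of $\tau_{d+1}$ fixes each indecomposable summand of $T$. So $\sigma$ induces an $A_\infty$-automorphism $f=(f_l)$ of $\mathcal B$ fixing the objects, and
$$\sigma X_\delta\cong X_{f_*\delta},\qquad f_*\delta=\sum_lf_l(\delta,\dots,\delta).$$

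Give a morphism of degree $a\leq0$ in $\mathcal B$ the weight $1-a$. In the bar construction of $\mathcal B$, let $\mathcal C$ be spanned by the strings of such morphisms with total weight at most $d$. The differential lowers total weight by one, and $m_1=0$. So $\mathcal C$ is a finite-dimensional dg coalgebra.

Let $H$ be the linear algebraic group of dg coalgebra automorphisms of $\mathcal C$ fixing the objects. Since $f$ preserves total weight, it defines an element of $H$. Since $\delta_{ij}$ has weight $j-i$, the points of $Z$ are the dg $\mathcal C$-comodule structures on the graded multiplicity space of $\bigoplus T_i[i]$. Thus $H$ acts algebraically on every $Z$, and $f$ acts by $f_*$.

Let $e'$ be the number of connected components of $H$. Then $f^{e'}$ lies in the identity component, so it preserves each irreducible component of each $Z$.

Now let $X$ be rigid. Its isomorphism class meets some irreducible component $Z'$ of some $Z$ in a non-empty open set $O$. The non-empty open subsets $O$ and $f_*^{e'}O$ of $Z'$ intersect. Hence $\sigma^{e'}X\cong X$. ∎

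**Theorem 5.2.** *The category $\mathcal T$ admits $d$-cluster tilting objects for only finitely many $d$. If two different values occur, then there is an integer $l\geq1$ such that $X[l]\cong X$ for every rigid $X$.*

*Proof.* Suppose that $d_1<d_2$ both occur. Choose $e$ as in Proposition 5.1 for both values, and put $l=e(d_2-d_1)$. Since $\tau_{d_1+1}^e\cong\tau_{d_2+1}^e[l]$, every rigid $X$ satisfies $X[l]\cong X$.

A $d$-cluster tilting object $T$ is non-zero and rigid. So $\operatorname{Hom}(T,T[l])\neq0$, and therefore $d<l$. ∎

## 6. Applications

An algebra is *gendo-symmetric* if it is the endomorphism algebra of a generator over a symmetric algebra. Such an algebra satisfies $DA\otimes_ADA\cong DA$ as bimodules [FK]. The endomorphism algebra arising from [OA] is of this kind.

**Proposition 6.1.** *Suppose that all derived tensor powers of the bimodule $DA$ are concentrated in degree zero. If $A$ has a $d$-cluster tilting module for some $d$, then $A$ is self-injective.*

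*Proof.* Let $\mathcal Y$ be the class of modules $X$ such that $X\otimes_A^{\mathbf L}(DA)^{\otimes^{\mathbf L}j}$ is concentrated in degree zero for all $j$. It contains the projective modules. It is closed under $\nu$, and under $\Omega$ by the long exact sequence of Tor. Its modules satisfy $\operatorname{Ext}^i(X,A)=D\operatorname{Tor}_i(X,DA)=0$ for $i>0$. For $X\in\mathcal Y$ it follows that $\tau_{d+1}X\cong\nu\Omega^{d+2}X\in\mathcal Y$.

Suppose that $I$ is an indecomposable injective module which is not projective. By (F1), its $\tau_{d+1}$-orbit never repeats, so it ends in a projective module. Thus there is $X\in\mathcal Y$ such that $\tau_{d+1}X$ is projective and non-zero. Then
$$\operatorname{Ext}^{d+1}(X,\tau_{d+1}X)=\operatorname{Ext}^1(\Omega^dX,\tau\Omega^dX)\neq0,$$
contradicting $\operatorname{Ext}^{d+1}(X,A)=0$. ∎

**Corollary 6.2.** *The Darpö–Iyama conjecture holds for a non-semisimple algebra $A$ in each of the following cases.*

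1. *$A$ has a non-negative grading with $\operatorname{gldim}A_0<\infty$. This includes all monomial algebras and all Koszul algebras. It also includes all algebras with radical cube zero, for which $d\leq2n+1$, where $n$ is the number of simple modules.*
2. *$A$ is Iwanaga–Gorenstein, for instance self-injective.*
3. *$A$ is gendo-symmetric.*

*Proof.* Part (1) is Theorem 4.2. A basic algebra with radical cube zero is graded by path length, with $g=0$ and $L\leq2$.

If $A$ is self-injective, apply Theorem 5.2 to its stable module category. So assume that $A$ is not self-injective. Every $d$-cluster tilting module contains $A$ and $DA$ in its additive closure. Hence $\operatorname{Ext}^i(DA,A)\neq0$ with $i>0$ forces $d<i$.

In case (2), this applies with $i$ the projective dimension of $DA$. In case (3), either it applies for some $i$, or $\operatorname{Tor}_i(DA,DA)=0$ for all $i>0$. In the latter case all positive derived tensor powers of $DA$ are isomorphic to $DA$. Proposition 6.1 then shows that no $d$ occurs. ∎

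**Corollary 6.3.** *Let $R$ be a non-regular complete local Gorenstein $k$-algebra with residue field $k$ and an isolated singularity. Then $\operatorname{CM}R$ has $d$-cluster tilting objects for only finitely many $d$.*

*Proof.* The stable category of the Frobenius category $\operatorname{CM}R$ is non-zero, Hom-finite and Krull–Schmidt. It has a Serre functor by Auslander–Reiten duality. So Theorem 5.2 applies. ∎
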